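# The Krichever correspondence for fractional differential operators of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the points of Sato's Grassmannian with a nontrivial spectral field, and with them the corresponding maximal commutative algebras of fractional differential operators, in terms of vector bundles on curves. This settles the higher rank case left open by Casper, Horozov, Iliev and Yakimov. The new spectral datum is a subspace of the formal fibre at the marked point, along which poles are allowed.

## §1. Introduction

By a theorem of Burchnall and Chaundy [BC], two commuting ordinary differential operators of positive order satisfy the equation of an algebraic curve. Krichever [K1, K2] and Mumford [Mum] showed how such operators are constructed from bundles on this curve. In Sato's language [S] the construction reads as follows. A point $W\subset\mathbb L=\mathbb C((z^{-1}))$ of the big cell of the Grassmannian $Gr$ determines a dressing operator $S=1+a_1(x)\partial^{-1}+\cdots$, and hence commuting pseudodifferential operators
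$$T_f=Sf(\partial)S^{-1},\qquad f\in\mathbb L.\tag{1.1}$$
The operator $T_f$ is differential exactly when $fW\subset W$. If this holds for some nonconstant $f$, then $W$ consists of the expansions at a point $p$ of a projective curve $X$ of the sections of a torsion-free sheaf over $X\setminus p$ [Mul, PW].

A *fractional* differential operator is a quotient $B^{-1}A$ of two differential operators. Equivalently, it has the form
$$T=T_++\sum_{j=1}^n\alpha_j\partial^{-1}\beta_j,\tag{1.2}$$
where $T_+$ is the differential part of $T$. Such operators are the Lax operators of the rational reductions of the KP hierarchy [K3]. Van de Leur [vdL] proved for polynomial $\tau$-functions that $T_{z^k}$ has the form (1.2) precisely when $z^k$ maps a subspace of codimension $n$ of $W$ into $W$. The analytic case is treated in [HvdL].

Commutative algebras of fractional operators were studied by Casper, Horozov, Iliev and Yakimov [CHIY]. They introduced the *spectral field* and the *rank* of $W$,
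$$K_W=\{f\in\mathbb L\mid \dim (W+fW)/W<\infty\},\qquad N=\dim_{K_W}K_WW.\tag{1.3}$$
They extended the Burchnall–Chaundy theorem. They also showed that a maximal commutative algebra of fractional operators that contains a normalized operator of nonzero order is of the form $\mathcal K_W=\{T_f\mid f\in K_W\}$. For $N=1$ they gave an algebro-geometric construction of all such $W$, based on infinite jet bundles. They left the case $N>1$ open, remarking that it "appears to be very difficult" and requires additional data.

We solve this problem for every $N$. We show that $K_W\neq\mathbb C$ if and only if $W$ has finite codimension in a space
$$V=\{\varphi(e)\mid e\in H^0(X\setminus p,\mathcal E),\ \ e\in\hat{\mathcal E}+P\}.\tag{1.4}$$
Here $\mathcal E$ is a vector bundle of rank $N$ on a smooth projective curve, and $\hat{\mathcal E}$ is its completed stalk at $p$. The formal trivialization of the classical theory is replaced by a map $\varphi$ from the formal Laurent sections at $p$ onto $\mathbb L$, which may have a kernel. The new datum $P$ is a complement to this kernel. Thus the sections in (1.4) may have poles only in the directions of $P$. Theorem 4.3 states this as a bijection.

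The single rank of the classical theory splits into three integers
$$s\le r\le N.$$
Here $s$ is the greatest common divisor of the orders of the operators, and $r$ is the least rank that can be reached by a Darboux transformation. We prove that all triples occur on every curve. We also determine the least number of terms (1.2) to which each operator can be reduced by a Darboux transformation. In particular, $\mathcal K_W$ is a Darboux transform of the fraction field of an algebra of commuting differential operators if and only if $r=s$. For $N=1$ this recovers [CHIY, Corollary D].

As in [CHIY], coefficients are formal power series, and algebras all of whose nonzero elements have order zero are not considered.

## §2. Sato's Grassmannian and fractional operators

For $0\ne f\in\mathbb L$ let $\operatorname{ord}f$ be the highest exponent of $z$ in $f$, and put $\operatorname{ord}_+f=\max(\operatorname{ord}f,0)$. We write
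$$\mathbb L_+=\mathbb C[z],\qquad \mathbb L_j=z^j\mathbb C[[z^{-1}]],\qquad \mathbb L_-=\mathbb L_{-1}.$$
The Grassmannian $Gr$ consists of the subspaces $W\subset \mathbb L$ for which $W\to\mathbb L/\mathbb L_-$ has finite-dimensional kernel and cokernel. Equivalently, the set of orders of the nonzero elements of $W$ is bounded below and contains all large integers. The spaces $W_j=W\cap\mathbb L_j$ are then finite-dimensional, and $\dim W_j/W_{j-1}\le1$. The big cell $Gr_0$ consists of those $W$ for which $W\to\mathbb L/\mathbb L_-$ is bijective, that is, which have a basis with orders $0,1,2,\dots$.

Two subspaces are *commensurable*, written $W\sim W'$, if $W\cap W'$ has finite codimension in both. A subspace commensurable with a point of $Gr$ lies in $Gr$, and an inclusion between two points of $Gr$ has finite codimension. Applying this to $W+W'$, we get for $W,W'\in Gr$
$$\dim (W+W')/W<\infty\iff W\sim W'.\tag{2.1}$$
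For $f\in\mathbb L$ put
$$W^f=\{w\in W\mid fw\in W\},\qquad n_W(f)=\dim W/W^f=\dim(W+fW)/W.$$
The set $K_W$ is closed under addition. By (2.1), its nonzero elements are the $f$ with $fW\sim W$. Hence $K_W$ is a field, and it depends only on the commensurability class of $W$.

Let $\mathcal D=\mathbb C[[x]][\partial]$ and $\Psi=\mathbb C[[x]]((\partial^{-1}))$. An operator $T\in\Psi$ is fractional if $BT\in\mathcal D$ for some nonzero $B\in\mathcal D$. The ring $\Psi$ acts from the right on $\mathbb L=\Psi/x\Psi$, where $z^j$ is the class of $\partial^j$. The operator $f(\partial)$ acts as multiplication by $f$. We use the following classical facts. The first two are due to Sato [S] (see [Mul] for proofs), and the third to Schur [Sch].

* **(S1)** An operator $T\in\Psi$ lies in $\mathcal D$ if and only if $\mathbb L_+T\subset\mathbb L_+$.
* **(S2)** The map $S\mapsto\mathbb L_+S$ is a bijection from the set of operators $1+\sum_{i\geq1}a_i\partial^{-i}$ onto $Gr_0$.
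* **(S3)** Every normalized operator $\partial^k+u_2\partial^{k-2}+\cdots$ with $k\ne0$ equals $S\partial^kS^{-1}$ for such an $S$. For $f\in\mathbb L\setminus\mathbb C$, the centralizer of $f(\partial)$ in $\Psi$ is $\mathbb C((\partial^{-1}))$.

The next lemma is the codimension criterion of [vdL, HvdL] in the form that we need.

**Lemma 2.1.** *For $T\in\Psi$ the following three numbers, finite or infinite, are equal:*

1. *the rank $n(T)$ of the map $\mathbb L_+\to\mathbb L/\mathbb L_+$, $v\mapsto vT$;*
2. *the least $n$ for which (1.2) holds with $\alpha_j,\beta_j\in\mathbb C[[x]]$;*
3. *the least order of a nonzero $B\in\mathcal D$ with $BT\in\mathcal D$.*

*Proof.* The pairing $\langle v,\alpha\rangle=(v(\partial)\alpha)(0)$ identifies $\mathbb C[[x]]$ with the full dual of $\mathbb L_+$. For $B\in\mathcal D$ we have
$$\langle vB,\alpha\rangle=\langle v,B(\alpha)\rangle,\qquad B\alpha\partial^{-1}\beta\equiv B(\alpha)\partial^{-1}\beta \pmod{\mathcal D}.\tag{2.2}$$
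Taking $B=v(\partial)$ in the second formula gives
$$v\cdot\alpha\partial^{-1}\beta\equiv\langle v,\alpha\rangle\sum_{i\ge0}(-1)^i\beta^{(i)}(0)z^{-i-1}\pmod{\mathbb L_+}.$$
So the operators $\alpha\partial^{-1}\beta$ induce exactly the linear maps $\mathbb L_+\to\mathbb L/\mathbb L_+$ of rank at most one. By (S1), the induced map determines an operator modulo $\mathcal D$. Hence the first two numbers agree.

If (1.2) holds, the Wronskian gives a nonzero $B\in\mathcal D$ of order at most $n$ that kills all $\alpha_j$. Then $BT\in\mathcal D$ by (2.2). Conversely, if $BT\in\mathcal D$, the map in (1) vanishes on $\mathbb L_+B$. The annihilator of this subspace is the kernel of $B$ on $\mathbb C[[x]]$, whose dimension is at most the order of $B$. $\square$

Let $W=\mathbb L_+S$ and $W'=\mathbb L_+S'$ be in $Gr_0$. The operator $S'g(\partial)S^{-1}$ maps $\mathbb L_+$ onto $(gW')S^{-1}$, so
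$$n\big(S'g(\partial)S^{-1}\big)=\dim(W+gW')/W.\tag{2.3}$$
In particular $n(T_f)=n_W(f)$. Together with (S3), this gives [CHIY, Theorem B]: the algebra $\mathcal K_W$ is maximal commutative among fractional operators whenever $K_W\ne\mathbb C$, and every maximal one that contains a normalized operator of nonzero order is of this form.

The finiteness of the rank was proved in [CHIY]. We need the following more precise statement.

**Proposition 2.2.** *Let $W\in Gr$ with $K_W\ne\mathbb C$. Then $K_W$ is a function field in one variable, and there is a nonzero finite-dimensional $K_W$-subspace $E_W\subset\mathbb L$ with the following property. For every field $K$ with $\mathbb C\subsetneq K\subset K_W$, the space $E_W$ is the smallest $K$-subspace of $\mathbb L$ that contains a subspace of finite codimension of $W$.*

*With $r=\dim_{K_W}E_W$, every $f\in K_W\setminus\mathbb C$ satisfies*
$$r\,[K_W:\mathbb C(f)]\le n_W(f)+\operatorname{ord}_+f.\tag{2.4}$$

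*Proof.* Fix $f\in K_W\setminus\mathbb C$, and put $k=\operatorname{ord}_+f$ and $d=n_W(f)+k$. The subspace $W^f\cap W_{j-k}$ has codimension at most $d$ in $W_j$, and $f$ maps it into $W_j$. Hence $fW_j\subset W_j+Y$ for a subspace $Y$ with $\dim Y\le d$. It follows that
$$\dim(W_j+fW_j+\dots+f^mW_j)\le\dim W_j+md.$$
If $W_j$ contains $\ell$ elements that are independent over $\mathbb C(f)$, the left side is at least $(m+1)\ell$. Letting $m$ grow gives $\ell\le d$. Since $j$ is arbitrary,
$$\dim_{\mathbb C(f)}\mathbb C(f)W\le d.$$

Choose $W_*\subset W$ of finite codimension such that $E=\mathbb C(f)W_*$ has the least possible dimension over $\mathbb C(f)$. For every $W'\sim W$ we then have
$$E=\mathbb C(f)(W_*\cap W')\subset\mathbb C(f)W'.\tag{2.5}$$
Taking $W'=g^{-1}W_*$ with $0\ne g\in K_W$, we find $gE\subset E$. So $E$ is a nonzero vector space over $K_W$ whose dimension over $\mathbb C(f)$ is at most $d$. Therefore $[K_W:\mathbb C(f)]$ is finite.

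By (2.5), $E$ has the stated minimality property for every field between $\mathbb C(f)$ and $K_W$. Applied to $K_W$, this shows that $E$ does not depend on $f$. Put $E_W=E$. Then (2.4) is the inequality $\dim_{\mathbb C(f)}E\le d$. $\square$

We call $r$ the *essential rank* of $W$. It is the least rank of a point commensurable with $W$. Since $W/(W\cap E_W)$ is finite-dimensional, $\dim_KKW$ is finite for every $K$ as in the proposition.

## §3. Spectral data

For a smooth connected projective curve $X$ with a point $p$, let $K$ be its function field. Let $\hat K$ and $\hat{\mathcal O}$ be the completions at $p$ of $K$ and of the local ring $\mathcal O_p$. A *lattice* in a finite-dimensional $\hat K$-space is a finitely generated $\hat{\mathcal O}$-submodule that spans the space. For $f\in K^\times$, $\deg f$ denotes the degree of the polar divisor of $f$. It equals $[K:\mathbb C(f)]$ if $f$ is not constant.

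A *spectral datum* of rank $N$ consists of:

1. a pointed curve $(X,p)$ and a continuous embedding of $\mathbb C$-algebras $\hat K\subset\mathbb L$. A local parameter at $p$ then has order $-s$, where $s=[\mathbb L:\hat K]$;
2. a vector bundle $\mathcal E$ of rank $N$ on $X$. We write $E$ for its space of rational sections, $\hat E=\hat K\otimes_KE$, and $\hat{\mathcal E}\subset\hat E$ for its completed stalk at $p$;
3. a $\hat K$-linear map $\varphi:\hat E\to\mathbb L$ that is injective on $E$;
4. a $\hat K$-subspace $P\subset\hat E$ that $\varphi$ maps bijectively onto $\mathbb L$.

Thus $\dim_{\hat K}P=s\le N$. The datum defines a subsheaf $\mathcal F$ of the constant sheaf $E$, and a subspace $V\subset\mathbb L$, by
$$\mathcal F|_{X\setminus p}=\mathcal E|_{X\setminus p},\qquad \mathcal F_p=E\cap(\hat{\mathcal E}+P),\qquad V=\varphi\big(H^0(X,\mathcal F)\big).\tag{3.1}$$
This is the space (1.4). If $N=s$, then $P=\hat E$, and $V$ is the classical point $\varphi(H^0(X\setminus p,\mathcal E))$.

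We will use the following observation several times. If $P$ and $P'$ are $\hat K$-subspaces of some $\hat K$-space, and $\Lambda$ is a finitely generated $\hat{\mathcal O}$-submodule, then
$$P'\subset P+\Lambda\ \Longrightarrow\ P'\subset P.\tag{3.2}$$
Indeed, $(P'+P)/P$ is both a $\hat K$-space and a finitely generated $\hat{\mathcal O}$-module, so it is zero.

Since $\hat E=E+\hat{\mathcal E}$, we have
$$\hat{\mathcal O}\mathcal F_p=\hat{\mathcal E}+\mathcal F_p=\hat{\mathcal E}+P.\tag{3.3}$$
By (3.2), $P$ is the largest $\hat K$-subspace of $\hat{\mathcal O}\mathcal F_p$. So $\mathcal F$ determines $P$. We call two data *equivalent* if there is an isomorphism of the triples $(X,p,\mathcal F)$ that respects $\varphi$ and the embedding of $\hat K$.

**Proposition 3.1.** *For every spectral datum, $V\in Gr$ and $K\subset K_V$. More precisely,*
$$n_V(f)\le N\deg f-\operatorname{ord}_+f\qquad(f\in K^\times).\tag{3.4}$$
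*If $\mathcal E$ is replaced by another bundle with the same space $E$ of rational sections, then $V$ is replaced by a commensurable space.*

*Proof.* We have $\hat E=P\oplus\ker\varphi$. Hence $M=\hat{\mathcal E}+P$ equals $P\oplus\Lambda$, where $\Lambda$ is the projection of $\hat{\mathcal E}$ to $\ker\varphi$. This $\Lambda$ is a lattice of rank $N-s$. Since $\mathbb L_-$ is a lattice in $\mathbb L$, the module $M_-=M\cap\varphi^{-1}(\mathbb L_-)$ is a lattice in $\hat E$.

Let $\mathcal E_-\subset\mathcal F$ be the vector bundle that equals $\mathcal E$ away from $p$ and has stalk $E\cap M_-$ at $p$. Because $E$ is dense in $\hat E$, the quotient $\mathcal F/\mathcal E_-$ is the skyscraper sheaf at $p$ with stalk $M/M_-\cong\mathbb L/\mathbb L_-$. We obtain an exact sequence
$$0\to H^0(X,\mathcal E_-)\to V\to\mathbb L/\mathbb L_-\to H^1(X,\mathcal E_-).\tag{3.5}$$
The two cohomology groups are finite-dimensional, so $V\in Gr$.

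Let $\Delta$ be the polar divisor of $f$ and $m$ its multiplicity at $p$, so that $\operatorname{ord}_+f=sm$. The sheaf $\mathcal F(\Delta)$ contains $\mathcal F$ and $f\mathcal F$. The quotient $\mathcal F(\Delta)/\mathcal F$ has total length $N(\deg f-m)$ away from $p$. At $p$ it has length $(N-s)m$, because only $\Lambda$ is enlarged. The sum of these lengths is $N\deg f-sm$, which proves (3.4).

Finally, any two bundles in $E$ are contained in a third. For $\mathcal E\subset\mathcal E'$, the sheaf $\mathcal F'/\mathcal F$ is a quotient of $\mathcal E'/\mathcal E$ and so has finite length. This gives the last assertion. $\square$

From now on we identify $K$ and $E$ with their images in $\mathbb L$. Every function field in one variable $K\subset\mathbb L$ comes from a unique $(X,p)$ with a unique embedding of $\hat K$, since $-\operatorname{ord}$ restricts to a nontrivial valuation of $K$. After these identifications, $\varphi$ is the restriction of the multiplication map
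$$\hat K\otimes_K\mathbb L\to\mathbb L.$$
An equivalence class of data is then given by $K$ and the subsheaf $\mathcal F$ of the constant sheaf $\mathbb L$.

A *polar space* over $K$ is a $\hat K$-subspace $P\subset\hat K\otimes_K\mathbb L$ on which the multiplication map is a bijection onto $\mathbb L$. As $\dim_{\hat K}P=s$ is finite, there is a smallest $K$-subspace $E(P)\subset\mathbb L$ with $P\subset\hat K\otimes_KE(P)$, and it is finite-dimensional. We also put
$$K(P)=\{g\in\mathbb L\mid(1\otimes g)P\subset P\}\supset K.$$
A datum is called *primitive* if $K(P)=K$.

## §4. The correspondence

We first reconstruct a datum from a point of $Gr$. The chain of bundles generated by the spaces $W_j$ is a device of Drinfeld [D] and Mumford [Mum]. In their situation the union of the chain contains all sections with poles at $p$. Here it contains only some of them, and these determine $P$.

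**Proposition 4.1.** *Let $W\in Gr$ and let $K$ be a field with $\mathbb C\subsetneq K\subset K_W$. There is a spectral datum with function field $K$ and $E=KW$ whose sheaf $\mathcal F$ is the subsheaf $\mathcal O_XW$ of $E$ generated by $W$. The space $W$ has finite codimension in $H^0(X,\mathcal F)$.*

*Proof.* By Proposition 2.2, $K$ is a function field in one variable and $E=KW$ is finite-dimensional over $K$. Put $\mathcal F=\mathcal O_XW$. Choose a nonconstant $t\in K$ whose only pole is $p$, and a local parameter $\pi\in K$ at $p$. Then $k=\operatorname{ord}t>0$ and $\operatorname{ord}\pi=-s<0$.

The spaces $W^t$ and $W^\pi$ have finite codimension in $W$, so they lie in $Gr$. We can therefore choose an integer $c$ such that $KW_c=E$ and such that for every $j>c$ there are elements
$$u_j\in W^t\ \text{ of order } j-k,\qquad w_j\in W^\pi\ \text{ of order } j.$$
For $j>c$ we then have
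$$W_j=W_{j-1}\oplus\mathbb C\,tu_j=W_{j-1}\oplus\mathbb Cw_j,\qquad u_j\in W_{j-1},\quad \pi w_j\in W_{j-1}.$$
Since $t$ is regular away from $p$, the first decomposition shows that $\mathcal O_XW_j=\mathcal O_XW_{j-1}$ on $X\setminus p$. Since $\mathcal O_p=\mathbb C+\pi\mathcal O_p$, the second shows that $\mathcal O_pW_j=\mathcal O_pW_{j-1}+\mathbb Cw_j$.

Let $\mathcal E=\mathcal O_XW_c$. This sheaf is coherent and torsion-free, so it is a vector bundle, and its space of rational sections is $E$. Induction on $j$ gives
$$\mathcal F|_{X\setminus p}=\mathcal E|_{X\setminus p},\qquad\mathcal F_p=\mathcal E_p+W.\tag{4.1}$$
Hence $H^0(X,\mathcal F)=H^0(X,\mathcal E)+W$, and $W$ has finite codimension in $H^0(X,\mathcal F)$.

Moreover $\mathcal E_p\subset\mathbb L_c$, and $W$ has elements of all orders greater than $c$. So (4.1) gives
$$\mathcal F_p\cap\mathbb L_c=\mathcal E_p,\qquad\mathcal F_p+\mathbb L_c=\mathbb L.\tag{4.2}$$

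It remains to construct $P$. Let $\varphi:\hat E\to\mathbb L$ be the multiplication map, and let $v\in\mathbb L$. By (4.2), for each $m\geq0$ there is an $e_m\in\mathcal F_p$, unique modulo $\mathcal E_p$, with
$$e_m\equiv\pi^{-m}v\pmod{\mathbb L_c}.$$
Then $\pi e_{m+1}-e_m\in\mathcal F_p\cap\mathbb L_c=\mathcal E_p$. Thus $\pi^{m+1}e_{m+1}-\pi^me_m\in\pi^m\mathcal E_p$, and the limit
$$\iota(v)=\lim_{m\to\infty}\pi^me_m$$
exists in $\hat E$. It does not depend on the choice of the $e_m$, and
$$\iota(v)\equiv e_0\pmod{\hat{\mathcal E}}.\tag{4.3}$$

The map $\iota:\mathbb L\to\hat E$ is $\mathcal O_p$-linear by construction, and therefore $K$-linear. For $v\in\mathbb L_c$ we may take $e_0=0$, so $\iota(\mathbb L_c)\subset\hat{\mathcal E}$. Hence $\iota$ is continuous, and so $\hat K$-linear.

In $\mathbb L$ the sequence $\pi^me_m$ converges to $v$, because $\pi^me_m-v\in\pi^m\mathbb L_c$. The map $\varphi$ is continuous, being linear on a finite-dimensional $\hat K$-space. It follows that $\varphi(\iota(v))=v$. Hence $\varphi$ maps $P=\iota(\mathbb L)$ bijectively onto $\mathbb L$.

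Every $e\in\mathcal F_p$ occurs as $e_0$, namely for $v=e$. So (4.3) gives $\hat{\mathcal E}+P=\hat{\mathcal E}+\mathcal F_p$. Intersecting with $E$ and using $E\cap\hat{\mathcal E}=\mathcal E_p$, we find $E\cap(\hat{\mathcal E}+P)=\mathcal F_p$. Together with (4.1), this shows that $\mathcal F$ is the sheaf (3.1) of our datum. $\square$

For fixed $K$ we denote this polar space by $P_W$. By (3.3), it is the largest $\hat K$-subspace of the module
$$M_W=\hat{\mathcal O}\cdot(1\otimes W)\subset\hat K\otimes_K\mathbb L,$$
and $M_W$ is the sum of $P_W$ and a finitely generated $\hat{\mathcal O}$-module.

**Proposition 4.2.** *Fix a function field in one variable $K\subset\mathbb L$.*

**(1)** *The map $W\mapsto P_W$ induces a bijection from the commensurability classes of points $W\in Gr$ with $K\subset K_W$ onto the polar spaces over $K$. The class that corresponds to $P$ contains the space $V$ of every datum with polar space $P$.*

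**(2)** *One has $E_W=E(P_W)$ and $K_W=K(P_W)$.*

*Proof.* (1) Let $W'\subset W$ have finite codimension. Then $M_W/M_{W'}$ is finitely generated, so $P_W\subset P_{W'}$ by (3.2). Both spaces have dimension $s$, so they are equal. Thus $P_W$ depends only on the class of $W$.

If $V$ comes from a datum with polar space $P$, then $P_V\subset M_V\subset\hat{\mathcal E}+P$. By (3.2) and the equality of dimensions, $P_V=P$. Every polar space $P$ occurs in a datum, since we can take any bundle whose space of rational sections is $E(P)$. This proves surjectivity.

Now suppose that $P_W=P$, and take the datum of Proposition 4.1, so that $W\sim V$. Replacing $\mathcal E$ by its subbundle $\mathcal E\cap E(P)$ gives a second datum, whose space $V^\circ$ is contained in $V$. Both spaces lie in $Gr$, so $V^\circ\sim V\sim W$. By the last assertion of Proposition 3.1, the class of $V^\circ$ depends only on $P$. This proves injectivity.

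(2) Write $P=P_W$. From $W\sim V^\circ\subset E(P)$ we get $E_W\subset E(P)$. Conversely $P=P_{W\cap E_W}\subset\hat K\otimes_KE_W$, so $E(P)\subset E_W$.

For $0\ne g\in\mathbb L$ we have $M_{gW}=(1\otimes g)M_W$, and hence $P_{gW}=(1\otimes g)P$. By (1), $gW\sim W$ holds if and only if $(1\otimes g)P=P$. Since $P$ is finite-dimensional, this means $g\in K(P)$. $\square$

We can now state the main result.

**Theorem 4.3.** *Consider the pairs that consist of a primitive spectral datum and a subspace $U\subset H^0(X,\mathcal F)$ of finite codimension that generates $\mathcal F$. The formula*
$$W=\varphi(U)$$
*defines a bijection from the equivalence classes of such pairs onto the set of all $W\in Gr$ with $K_W\ne\mathbb C$. Under this bijection:*

1. *$K_W$ is the function field of $X$;*
2. *the rank of $W$ is the rank of $\mathcal E$, and its essential rank is $\dim_KE(P)$;*
3. *two points are commensurable if and only if they have the same $K$ and the same $P$.*

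*The pairs for which $U\to\mathbb L/\mathbb L_-$ is bijective give maximal commutative algebras $\mathcal K_W$ of fractional differential operators. Every such algebra that contains a normalized operator of nonzero order arises in this way.*

*Proof.* Given a pair, we have $W\sim V$. So $W\in Gr$ and $K\subset K_W$ by Proposition 3.1. Proposition 4.2 gives $P_W=P$, $K_W=K(P)=K$ and $E_W=E(P)$. Since $U$ generates $\mathcal F$, we have $E=KW$ and $\mathcal F=\mathcal O_XW$. This proves (1) and (2), and shows that $W$ determines the pair up to equivalence.

Conversely, let $K_W\ne\mathbb C$, and apply Proposition 4.1 with $K=K_W$. The resulting datum is primitive by Proposition 4.2(2), and we take $U=W$. Hence the map is surjective.

Statement (3) follows from Proposition 4.2(1), since commensurable points have the same spectral field. The last two assertions follow from (2.3) and (S3). $\square$

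The subspace $U$ is given by finitely many residue conditions. Indeed, $V\cap\mathbb L_j=0$ for some $j$, so every linear form on $V$ extends to a form on $\mathbb L$ that vanishes on $\mathbb L_j$. Hence
$$W=\{v\in V\mid \operatorname{Res}(v\chi_1)=\dots=\operatorname{Res}(v\chi_d)=0\}$$
for suitable $\chi_i\in\mathbb L$, where $\operatorname{Res}$ is the coefficient of $z^{-1}$. The singular curves of the classical theory appear here as special choices of these conditions. If $H^1(X,\mathcal E_-)=0$, then by (3.5) $W$ lies in the big cell exactly when $U$ is a complement of $H^0(X,\mathcal E_-)$.

Next we determine how far the number of terms in (1.2) can be reduced within a commensurability class.

**Theorem 4.4.** *Let $W\in Gr$ have spectral field $K\ne\mathbb C$ and essential rank $r$. Then*
$$n_{W'}(f)\ge r\deg f-\operatorname{ord}_+f\tag{4.4}$$
*for all $W'\sim W$ and all $f\in K^\times$. There is a point $W'\in Gr_0$, commensurable with $W$ and contained in $E_W$, for which equality holds for all $f\in K^\times$.*

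*Proof.* The inequality is (2.4) applied to $W'$. For the second statement, take a datum with polar space $P_W$ and $E=E_W$, so that $N=r$. Its space $V$ is commensurable with $W$ and contained in $E_W$, and by (3.4) it gives equality in (4.4). All of this remains true when $\mathcal E$ is modified away from $p$. By (3.5), it suffices to make such modifications so that $H^0(X,\mathcal E_-)=H^1(X,\mathcal E_-)=0$.

First twist $\mathcal E$ by a large multiple of a point other than $p$, so that $H^1(X,\mathcal E_-)=0$. Suppose that $\mathcal E_-$ has a section $e\ne0$. Choose a point $y\ne p$ and a linear form on the fibre at $y$ that does not vanish on $e(y)$. Replace $\mathcal E$ by the kernel of the resulting map $\mathcal E\to\mathbb C_y$. The map $H^0(X,\mathcal E_-)\to\mathbb C$ is onto, so $H^1$ remains zero and $\dim H^0$ drops by one. After finitely many steps both groups vanish. $\square$

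By a *Darboux transformation* we mean conjugation by a fractional operator that is invertible in $\Psi$.

**Corollary 4.5.** *Fix a function field in one variable $K\subset\mathbb L$. Up to Darboux transformations, the homomorphisms $K\to\Psi$ of the form (1.1) with fractional values correspond bijectively to the orbits of $1\otimes\mathbb L^\times$ on the set of polar spaces over $K$.*

*Proof.* Let two such homomorphisms come from $W=\mathbb L_+S$ and $W'=\mathbb L_+S'$. By (S3), the invertible operators that conjugate the first into the second are the operators $S'g(\partial)S^{-1}$ with $g\in\mathbb L^\times$. By (2.1) and (2.3), such an operator is fractional if and only if $gW'\sim W$, that is, $(1\otimes g)P_{W'}=P_W$. Every polar space occurs, by Proposition 4.2 and because each class meets $Gr_0$ by Theorem 4.4. $\square$

**Corollary 4.6.** *For $W\in Gr_0$ with $K_W\ne\mathbb C$ the following are equivalent:*

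1. *$r=s$;*
2. *some Darboux transform of $\mathcal K_W$ is the fraction field of a commutative algebra of differential operators;*
3. *some Darboux transform of $\mathcal K_W$ contains a nonconstant differential operator.*

*Proof.* Suppose that $r=s$, and take $W'=\mathbb L_+S'$ as in Theorem 4.4. The operator $S'S^{-1}$ is fractional and conjugates $\mathcal K_W$ onto $\mathcal K_{W'}$. If $f\neq0$ is regular on $X\setminus p$, then $\operatorname{ord}_+f=s\deg f$, so $n_{W'}(f)=0$. These $f$ therefore give differential operators, and their fraction field is $K_W$. Thus (1) implies (2), and clearly (2) implies (3).

Assume (3), say $DT_fD^{-1}\in\mathcal D$ with $f\notin\mathbb C$. Since $D$ is invertible, its leading coefficient is a unit, so $D$ shifts all orders in $\mathbb L$ by the same amount. Hence $\mathbb L_+D\in Gr$. Since $D$ is fractional, $\mathbb L_+D\sim\mathbb L_+$. So $W'=\mathbb L_+DS$ is commensurable with $W$, and $fW'\subset W'$. Now (4.4) gives
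$$r\deg f\le\operatorname{ord}_+f\le s\deg f.$$
As $s=\dim_{\hat K}P\le\dim_KE(P)=r$, we obtain $r=s$. $\square$

## §5. Commuting fractional operators of every rank

We finally show that $s\le r\le N$ is the only restriction on the three invariants.

**Proposition 5.1.** *Let $(X,p)$ be a pointed curve, and let $1\le s\le r\le N$. For every continuous embedding $\hat K\subset\mathbb L$ of degree $s$, there is a $W\in Gr_0$ with spectral field $K$, essential rank $r$ and rank $N$.*

*Proof.* Both $\mathbb L$ and $\hat K$ have infinite transcendence degree over $\mathbb C$. Put $h_1=1$, and choose $h_2,\dots,h_N\in\mathbb L$ algebraically independent over $K(z)$. After multiplying by powers of $z$, we may assume that $\operatorname{ord}h_i=i-1$. Choose $g_{s+1},\dots,g_r\in\hat K$ such that $1,g_{s+1},\dots,g_r$ are linearly independent over $K$. After multiplying by powers of a local parameter in $K$, we may assume that $\operatorname{ord}(g_ih_i)<0$.

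Let $P$ be the $\hat K$-span of
$$1\otimes h_1+\sum_{i=s+1}^rg_i\otimes h_i,\qquad 1\otimes h_2,\ \dots,\ 1\otimes h_s.$$
The images of these $s$ vectors in $\mathbb L$ have orders $0,\dots,s-1$, so they form a basis over $\hat K$. Thus $P$ is a polar space.

Let $\lambda$ be a $K$-linear form on $Kh_1+\dots+Kh_r$ that vanishes on $E(P)$. Then $\lambda(h_2)=\dots=\lambda(h_s)=0$ and $\lambda(h_1)+\sum_ig_i\lambda(h_i)=0$, so $\lambda=0$. Hence $E(P)=Kh_1+\dots+Kh_r$.

By Propositions 2.2 and 4.2, the field $K(P)$ is finite over $K$ and preserves $E(P)$. Since $1\in E(P)$, it is contained in $E(P)$. The only elements of $E(P)$ that are algebraic over $K$ are those of $K$. Therefore $K(P)=K$.

Theorem 4.4 now gives a point $W'\in Gr_0$ with polar space $P$ and $W'\subset E(P)$. Take a basis $w_0,w_1,\dots$ of $W'$ with $\operatorname{ord}w_j=j$, and replace $w_{i-1}$ by $h_i$ for $r<i\le N$. The span $W$ of the new basis lies in $Gr_0$ and is commensurable with $W'$. It therefore has spectral field $K$ and essential rank $r$. Finally $KW=E(P)+Kh_{r+1}+\dots+Kh_N$ has dimension $N$. $\square$

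The first case that does not come from commuting differential operators is $(s,r,N)=(1,2,2)$, and here examples can be written down directly. Let $z^{-1}$ be a local parameter at $p$, so that $\hat K=\mathbb L$. Let $\Gamma$ be a general effective divisor on $X\setminus p$ whose degree is the genus of $X$. Then $\mathcal M=\mathcal O_X(\Gamma-p)$ has no cohomology, and the classical point $V_0=H^0(X\setminus p,\mathcal M)$ satisfies $\mathbb L=V_0\oplus\mathbb L_-$. Denote the projection onto $V_0$ by $v\mapsto[v]$.

Choose $g,h\in\mathbb L_-$ with $g\notin K$ and $h$ transcendental over $K$. The datum
$$\mathcal E=\mathcal M\oplus\mathcal M,\qquad\varphi(a,b)=a+bh,\qquad P=\{(a,ga)\mid a\in\mathbb L\}$$
has $\hat{\mathcal E}+P=\{(a,b)\mid b-ga\in\mathbb L_-\}$. It therefore gives the point
$$W=\{\,a+[ga]\,h\mid a\in V_0\,\}.\tag{5.1}$$
This point lies in $Gr_0$, because $a+[ga]h$ has the same order as $a$. As in the proof above, $E_W=K+Kh$ and $K_W=K$.

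Let $f\in K$ have a pole of order $k\ge1$ at $p$ and no other poles. By (3.4) and (4.4), $n_W(f)=2k-k=k$. So $T_f$ has order $k$ and needs exactly $k$ terms in (1.2). For $X=\mathbb P^1$ and $f=z$, this is an AKNS Lax operator $\partial+\alpha\partial^{-1}\beta$. For an elliptic curve we obtain commuting operators
$$T_\wp=(T_\wp)_++\sum_{j=1}^2\alpha_j\partial^{-1}\beta_j,\qquad T_{\wp'}=(T_{\wp'})_++\sum_{j=1}^3\tilde\alpha_j\partial^{-1}\tilde\beta_j$$
of orders $2$ and $3$ that satisfy the Weierstrass equation. Although their orders are coprime, by Corollary 4.6 no Darboux transformation turns either of them into a differential operator.
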